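\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks[4]
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rm}{\mathscr R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bA}{\mathbb A}
\newcommand{\bu}{\mathbf u}
\newcommand{\bB}{\mathbf B}
\newcommand{\bz}{\mathbf z}
\newcommand{\bX}{\mathbf X}
\newcommand{\hf}{\widehat f}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Selection without the non-Alfv\'enic condition]
{Prandtl--Batchelor and flux-expulsion selection in a disk without the
non-Alfv\'enic condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

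\begin{abstract}
We consider steady MHD flow in a disk with viscosity $\kappa\ve^2$ and
resistivity $\ve^2$. The tangential boundary values of the velocity and the
magnetic field are close to constants $\alpha\ne0$ and $\beta$. Gao, Lin and
Zhao showed that, if $|\alpha|\neq|\beta|$, there are solutions which tend as
$\ve\to0$ to a rigid core obeying an MHD--Wood law, joined to the wall by a
Prandtl layer. We determine exactly when this remains true in the Alfv\'enic
case $|\alpha|=|\beta|$. For $\kappa\ne1$ it is always true. For $\kappa=1$ it
is true outside an explicit set of boundary data, and on that set the layer
does not exist. In the interior, the vorticity and current of our solutions are
constant to all orders in $\ve$. The proof uses a priori estimates in streamline
coordinates and degree theory. Two nonlinear effects replace the missing
coercivity: a mean flow generated by the layer, and a curvature correction of
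definite sign to the MHD--Wood law.
\end{abstract}
\maketitle

\section{Introduction}

In a steady planar eddy, small diffusion decides which ideal flow is seen in the
limit. Viscosity makes the vorticity constant \cite{Pr,Ba,Wo}, and resistivity
drives magnetic flux out of the eddy \cite{We}. Gao, Lin and Zhao \cite{GLZ}
proved that the two effects coexist for the coupled equations in a disk, provided
the mean boundary velocity and the mean boundary field differ in magnitude. If
they agree, the fluid moves at the Alfv\'en speed and the Lorentz force cancels
inertia. This case was left open in \cite{GLZ}, and it is our subject.

The equations in the unit disk $B_1$ are
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\bu\cdot\nabla\bu-\bB\cdot\nabla\bB+\nabla p^\ve=\kappa\ve^2\Delta\bu,
&&\nabla\cdot\bu=0,\\
&\bu\cdot\nabla\bB-\bB\cdot\nabla\bu=\ve^2\Delta\bB,&&\nabla\cdot\bB=0,\\
&\bu=(\alpha+\eta f)\mathbf e_\theta,\qquad
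\bB\cdot\mathbf e_\theta=\beta+\eta\hf&&\text{on }\partial B_1 .
\end{aligned}\right.
\end{equation}
We write $\av\cdot$ for the mean in $\theta$. The functions $f,\hf$ are smooth
on $\mathbb T$, and $\av f=\av\hf=0$. For $\alpha\ne0$, $|\alpha|\ne|\beta|$ and
small $\eta$, Theorem~1.1 of \cite{GLZ} provides solutions whose interior limit is
\begin{equation}\label{wood}
(\bu,\bB)=(a_Wr\,\mathbf e_\theta,\ \beta r\,\mathbf e_\theta),\qquad
a_W^2=\alpha^2+\eta^2\av{f^2-\kappa^{-1}\hf^{\,2}},\qquad \alpha a_W>0 .
\end{equation}
This is their MHD--Wood law.

\medskip
\noindent\emph{Relation with Prandtl--Batchelor theory.}
Without a magnetic field, the periodic layer was constructed by Kim \cite{Ki} for
the disk and by Drivas, Iyer and Nguyen \cite{DIN} for other domains. Fei, Gao,
Lin and Tao \cite{FGLT,FGLT2} justified the inviscid limit in the disk and the
annulus. Recent work treats an expanding annulus \cite{PZZ}, counter-moving walls
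\cite{JT}, and the classification of possible limits \cite{GXX}. The solutions in
\cite{FGLT,FGLT2,JT,GLZ} come from a high-order expansion and the inversion of a
linearized operator. We use neither, because we do not know that the Alfv\'enic
layer is nondegenerate.

\medskip
\noindent\emph{Relation with MHD boundary layers.}
Steady Prandtl expansions with a prescribed outer flow were justified in
\cite{LYZ,DJL}. The difficulty at the Alfv\'en speed is classical. For aligned
fields $\bB=m\bu$, inertia is multiplied by $1-m^2$ \cite{Ha}, and Greenspan and
Carrier \cite{GC} found that the layer on a flat plate breaks down as $m\to1$. We
know of no earlier construction for \eqref{mhd} with $|\alpha|=|\beta|$ and
general $f,\hf$.

\medskip
In the von Mises variable $Y\geq0$, the layer equations of \cite{GLZ} have the
conservation form (see \cite[Lemma~2.1]{GLZ})
\begin{equation}\label{layer}
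\begin{gathered}
\Big(u_p-\frac{g_p^2}{u_p}\Big)_\theta=\frac12(\kappa u_p^2-g_p^2)_{YY},\qquad
\Big(\frac{g_p}{u_p}\Big)_\theta=(g_p)_{YY},\\
(u_p,g_p)|_{Y=0}=(\alpha+\eta f,\ \beta+\eta\hf).
\end{gathered}
\end{equation}
By a \emph{layer} we mean a continuous distributional solution on
$\mathbb T\times[0,\infty)$ with $\inf\alpha u_p>0$ which converges uniformly to
constants as $Y\to\infty$. It is evaluated at a point of the disk through
$(1-r)/\ve=\int_0^Y|u_p|^{-1}\ud Y'$. We call the data \emph{exceptional} if
\begin{equation}\label{exc}
\kappa=1,\qquad|\alpha|=|\beta|,\qquad\av{f^2}=\av{\hf^{\,2}},\qquad
\beta f+\alpha\hf\not\equiv0 .
\end{equation}

\begin{theorem}\label{main}
Let $\alpha\neq0$, $\beta\in\mathbb R$, $\kappa>0$, and let $f,\hf$ be smooth
with zero mean.

\smallskip\noindent
\textup{(i)} Suppose that the data are not exceptional, and let $0<\gamma<1$.
There are $\eta_0,C>0$ such that, for $0<\eta<\eta_0$ and $0<\ve<\ve_0(\eta)$,
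problem \eqref{mhd} has a smooth solution with
\begin{equation}\label{main1}
|\bu^\ve-a_Wr\,\mathbf e_\theta|+|\bB^\ve-\beta r\,\mathbf e_\theta|
\leq C\Big(\frac1\eta+\frac{1-r}{\ve}\Big)^{-\gamma}\qquad\text{in }B_1 .
\end{equation}
There are numbers $a^\ve$ with $|a^\ve-a_W|\le C\ve^\gamma$ such that the
vorticity and the current satisfy, for every $r_0<1$ and every $M$,
\begin{equation}\label{main2}
\|\omega^\ve-2a^\ve\|_{C^M(B_{r_0})}+\|j^\ve-2\beta\|_{C^M(B_{r_0})}=O(\ve^M).
\end{equation}
For every sequence $\ve\to0$ there are a subsequence and a layer, with
$|u_p-a_W|+|g_p-\beta|\le C(\eta^{-1}+Y)^{-\gamma}$, such that
\begin{equation}\label{main3}
\|\bu^\ve-(a_Wr+u_p-a_W)\mathbf e_\theta\|_{L^\infty}
+\|\bB^\ve-(\beta r+g_p-\beta)\mathbf e_\theta\|_{L^\infty}\to0 .
\end{equation}

\noindent
\textup{(ii)} Suppose that the data are exceptional. There is $\delta_0>0$ such
that for $0<\eta<\delta_0$ no layer satisfies
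$|u_p-\alpha|+|g_p-\beta|\le\delta_0$. In particular the conclusion of
\textup{(i)} is false.
\end{theorem}

\begin{remark}
The new content is the case $|\alpha|=|\beta|$, together with \eqref{main2}. For
$|\alpha|\ne|\beta|$, \cite{GLZ} obtains \eqref{main3} for the whole family, with
rate $O(\ve)$ and with $\ve_0$ independent of $\eta$. We do not obtain these
refinements at the Alfv\'en speed, and we do not claim uniqueness. Part (ii) does
not exclude a rigid core bounded by a layer thicker than $\ve$.
Appendix~\ref{app} shows that data within $O(\ve^2)$ of exceptional data can
produce a limit with nonconstant vorticity, and that $\alpha\ne0$ cannot be
dropped.
\end{remark}

\medskip
\noindent\emph{Three main points of the proof.}
Let $m$ be the ratio of the tangential field to the tangential velocity, and put
$\rho=1-m^2$. When $|\alpha|=|\beta|$, the function $\rho$ generally changes sign
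along the wall, so \eqref{layer} is of forward--backward type.

\smallskip
\noindent\emph{1. An energy estimate that ignores the sign of $\rho$.}
In streamline coordinates the ideal terms of \eqref{mhd} are the
$\theta$-derivative of a variational gradient. Their top-order contribution to a
tangential energy estimate therefore cancels. This bounds many
$\theta$-derivatives, and by interpolation it remains to prove decay in
$L^2(\mathbb T)$.

\smallskip
\noindent\emph{2. The layer moves itself off the Alfv\'en speed.}
Let $\cQ(Y)$ be the mean square amplitude of the layer and $\rho_0$ the value of
$\rho$ in the core. The averaged equations show that $\cQ$ is essentially convex
and that $\av\rho\approx\rho_0-c_*\cQ$. At the Alfv\'en speed, $c_*$ is a positive
multiple of $\kappa-1$. For $\kappa\neq1$ this forces algebraic decay, however
small $\rho_0$ is.

\smallskip
\noindent\emph{3. Curvature moves the core off the Alfv\'en speed.}
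If $a_W^2=\beta^2$, then $\rho_0\to0$, and flux expulsion is in doubt. We compute
the $O(\ve)$ correction to \eqref{wood} and show that it has a sign. This gives
$|\rho_0|\geq c(\eta)\ve$, which is much larger than the diffusivity $\ve^2$ and
suffices for \eqref{main2}.

\smallskip
Section~2 sets up the coordinates and a bootstrap class. Section~3 contains the a
priori estimates, and Section~4 derives existence from them. Section~5 proves
Theorem~\ref{main}.

\section{Streamline formulation and the bootstrap class}

Reflection, the scaling $(\bu,\bB,\ve^2)\to|\alpha|^{-1}(\bu,\bB,\ve^2)$ and the
symmetry $\bB\to-\bB$ preserve \eqref{exc}. We may therefore assume $\alpha=1$
and $\beta\ge0$. Put $\nu=\ve^2$ and $\widetilde F=F-\av F$.

\subsection{Potentials and exact identities}
Let $\nabla^\perp=(-\partial_2,\partial_1)$ and
$\{F,H\}=\nabla^\perp F\cdot\nabla H$. Write $\bu=\nabla^\perp\Phi$,
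$\bB=\nabla^\perp\Pi$, $\omega=\Delta\Phi$ and $J=\Delta\Pi-2\beta$. For
tangential boundary values $U,G$ with $\av G=\beta$, problem \eqref{mhd} is
equivalent to
\begin{equation}\label{pot}
\begin{gathered}
\{\Phi,\omega\}-\{\Pi,J\}=\kappa\nu\Delta\omega,\qquad\{\Phi,\Pi\}=\nu J,\\
\Phi=0,\quad\Phi_r=U,\quad\Pi_r=G\quad\text{on }\partial B_1 .
\end{gathered}
\end{equation}
The constant in $J$ is fixed by integrating the second equation. Choose a smooth
radial function $\vartheta$ supported in $\frac14<r<\frac12$ with
$\int\vartheta\,\ud x=1$, and set
\begin{gather*}
a=\tfrac12\int\omega\vartheta\,\ud x,\qquad m_0=\beta/a,\qquad\rho_0=1-m_0^2,\\
\Omega=\omega-2a,\qquad\phi=\Phi-\tfrac a2(r^2-1),\qquad\chi=\Pi-m_0\Phi .
\end{gather*}
Thus $\Delta\phi=\Omega$ and $\Delta\chi=J-m_0\Omega$. The identities \eqref{ids}
below are those of \cite[Appendix~B]{GLZ}. For the hydrodynamic analogue of the
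uniqueness statement, see \cite{DIN}.

\begin{lemma}\label{exact}
For a smooth solution of \eqref{pot} and a smooth $h$ vanishing near $0$,
\begin{equation}\label{ids}
\int Jh(\Phi)=0,\qquad
\kappa\int\Omega\big(h'(\Phi)|\nabla\Phi|^2+2ah(\Phi)\big)
=-\int(\kappa\Omega^2+J^2)h(\Phi).
\end{equation}
If $U$ and $G$ are constant, the only solution is
$(\bu,\bB)=(Ur\,\mathbf e_\theta,Gr\,\mathbf e_\theta)$.
\end{lemma}
\begin{proof}
For \eqref{ids}, multiply the second equation by $h(\Phi)$ and the first by
$\int_0^\Phi h$. Multiplying the first by $\Phi$ gives
\begin{equation}\label{energy0}
\kappa\int\omega^2+\int J^2=\kappa\oint U\omega .
\end{equation}
For constant data, $\int\omega\Phi_\theta=\oint U\Phi_\theta=0$ and
$\int J\Pi_\theta=\oint G\Pi_\theta=0$. Multiplying the first equation by $r^2-1$
then gives $\oint\omega=2\int\omega=4\pi U$. So \eqref{energy0} reads
$\kappa\int(\omega-2U)^2+\int J^2=0$.
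\end{proof}

\subsection{Von Mises coordinates}
Where $\Phi_r>0$ we use the coordinates $(\theta,\psi)$ with $\psi=\Phi$. Let
$u,v$ be the tangential and radial velocity, and put
\begin{gather*}
q=u/r,\quad A=r^2/2,\quad m=\Pi_\psi,\quad\rho=1-m^2,\quad\bar r^2=1+2\psi/a,\\
w=q-a,\quad\mu=m-m_0,\quad k=mq-\beta,\quad n=\tfrac12(m^2-m_0^2),\quad
\xi=A-\bar r^2/2 .
\end{gather*}
Then $A_\psi=1/q$, $v=qr_\theta$, $\phi=-a\xi$ and
$\bB=m\bu-r^{-1}\Pi_\theta\mathbf e_r$. The area element is
$q^{-1}\ud\theta\,\ud\psi$. With $\nabla=(\partial_\theta,\partial_\psi)$, the
Laplacian is $q\operatorname{div}(\bA\nabla\,\cdot)$, where
\[
\bA=\frac1q\begin{pmatrix}r^{-2}&-v/r\\-v/r&|\bu|^2\end{pmatrix},\qquad
\operatorname{div}\bA=(0,\omega/q).
\]
The chain rule gives
\begin{equation}\label{curls}
\omega=\tfrac12(|\bu|^2)_\psi+q-\frac{v_\theta}r,\qquad
J=m\Omega+2a\mu+|\bu|^2\mu_\psi-\frac{2v\mu_\theta}r+\frac{\Pi_{\theta\theta}}{r^2},
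\end{equation}
and \eqref{pot} becomes
\begin{equation}\label{mises}
(\Omega-mJ)_\theta+(\Pi_\theta J)_\psi=\kappa\nu\operatorname{div}(\bA\nabla\Omega),
\qquad\Pi_\theta=\nu J/q .
\end{equation}

\subsection{Admissible data and the bootstrap class}
We deform the boundary values within the family
\[
U=\alpha'+t\eta f,\qquad G=\beta+t\eta\hf,\qquad0\le t\le1,\qquad
|\alpha'-1|\le C_0\eta^2,
\]
and write $a_W^2=\av{U^2}-\kappa^{-1}\av{(G-\beta)^2}$. Such data are
\emph{admissible} if one of the following holds:
\begin{itemize}
\item[(N)] $|a_W^2-\beta^2|\ge c_0\eta^2$;
\item[(R1)] $\kappa\ne1$, $\beta=t=1$, $\kappa f+\hf\not\equiv0$, and
$0\le\operatorname{sgn}(\kappa-1)(a_W^2-1)\le\eta^2$;
\item[(R2)] $\kappa=\beta=t=1$, $\hf=-f\not\equiv0$, and $0\le a_W^2-1\le\eta^2$.
\end{itemize}
Here $c_0,C_0>0$ are fixed. Implicit constants may depend on
$c_0,C_0,\beta,\kappa,f,\hf,\gamma$, but not on $\eta,\ve,t,\alpha'$. We always
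take $\eta$ small, and then $\ve$ small in terms of $\eta$.

An absolute constant $\sigma\le1/20$ is fixed in Proposition~\ref{interior}. Set
\begin{gather*}
s=\min\{\sigma/4,(1-\gamma)/3\},\qquad N=\lceil200/s\rceil,\qquad
y_0=\ve^\sigma,\qquad Y_0=y_0/\ve,\\
Y=-\psi/\ve,\qquad T=1+Y,\qquad d=\ve T,\qquad Z=\eta^{-1}+Y,\\
b(Y)=T^{-s}Z^{2s-1},\qquad\lambda=y_0b(Y_0).
\end{gather*}
The weight $b$ measures the layer, and $\lambda$ measures the flow that it
induces in the core. The function $T^sb$ decreases, while $T^{1-s}b$ increases
and is at most $1$. Hence, on $[0,Y_0]$ and for $i\geq1$,
\begin{equation}\label{weights}
\int_\psi^0b\,\ud\psi'\lesssim db\lesssim\lambda\le\min\{y_0b,\ve^{1-s}\},\qquad
\int_Y^{Y_0}\frac{b^i}{T}\,\ud Y'\lesssim b^i .
\end{equation}
For $i=1,2$, let $[F]_i(Y)$ be the $L^i$ average of $\|F(\cdot,Y')\|_{H^j(\mathbb T)}$
over those $Y'\in[0,Y_0]$ with $T/2\le1+Y'\le2T$. A solution of \eqref{pot}
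belongs to the \emph{bootstrap class} if
\begin{itemize}
\item[(B1)] $\|\phi\|_{C^2}+\|\nabla\chi\|_{C^1}\le\ve^{1-4\sigma}$ on
$B_{1-y_0/2}$, in Cartesian variables;
\item[(B2)] $\Phi_r>0$ for $r\geq\frac12$, $\Phi<-y_0$ at $r=\frac12$, and, with
$j=10$,
\[
\|(w,\mu)(Y)\|_{H^{10}}+T\,[(w_Y,\mu_Y)]_2(Y)\le b(Y)\qquad(0\le Y\le Y_0);
\]
\item[(B3)] $|\rho_0|\ge\ve^{11/10}$.
\end{itemize}
By (B2) at $Y=0$, the number $a$ is close to $1$. The streamline $\psi=-y_0$ lies
at distance close to $y_0$ from the wall, so the regions in (B1) and (B2) overlap.

\section{A priori estimates}

Throughout this section the data are admissible, and the solution is smooth and
belongs to the bootstrap class.

\subsection{The interior estimate}
Here derivatives and means refer to Cartesian or polar coordinates. Cutoffs that
are constant on streamlines are also used in \cite{JT}, for a linearized vorticity
equation.

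\begin{proposition}\label{interior}
If $\sigma$ is small, then $\|(\Omega,J,\nabla\chi)\|_{C^M(B_{1-y_0/4})}\le C_M\ve^M$
for every $M$. Moreover, $\|\phi\|_{C^8(B_{1-y_0/2})}\lesssim\lambda$ and
$\|\phi\|_{C^M(B_{0.99})}\le C_M\lambda$.
\end{proposition}
\begin{proof}
Put $\ell=\ve^{1-4\sigma}$ and $V=(\Omega,J)$. By (B1), (B2) and \eqref{curls},
\[
\|(\nabla\phi,\nabla\chi)\|_{L^\infty}+\|V\|_{L^2}\lesssim\ell\qquad
\text{on }B_{1-y_0/8}.
\]
Here the derivatives of $\Pi$ along streamlines are bounded by integrating
$\mu_\theta$ and $\mu_{\theta\theta}$ from $\psi=-y_0$. The fields $\bu,\bB$ are
bounded in $B_1$, so Stokes and Neumann regularity give
\begin{equation}\label{crude}
\|(\bu,\bB)\|_{C^M(\overline{B_1})}\le\ve^{-C_M}.
\end{equation}
Fix $M$. We write $X\preceq X'$ if $X\le C_M\ve^{-C\sigma}X'$ with an absolute
$C$. Let $B$ be a centered disk with radius in $(1-y_0/4,1-y_0/8]$, and let
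$e=\|V\|_{L^2(B)}+\ve^M\preceq\ve$. Each step below reduces the radius by a small
multiple of $y_0$ depending on $M$, and norms are taken on the reduced disk. In
particular $\|\nabla^2\phi\|_2\preceq\ve$.

\smallskip
\noindent\textbf{Step 1.} \emph{Radial parts.}
Let $\varrho=(2(\Phi-\Phi(0))_+/a)^{1/2}$. In $B$ we have
$|\varrho-|x||\lesssim\ell$, and $|\nabla\Phi|^2=a^2\varrho^2+O(\ell\varrho)$
where $\varrho\ge\ell$. Let $r\geq\ell$ be a radius in the reduced disk. By
\eqref{ids}, $\int_{\varrho<r}J=0$. Next put
\[
K=\mathbf 1_{[0,r)}-\pi r^2\vartheta,\qquad
F(\varrho)=\varrho^{-2}\int_0^\varrho\varrho'K(\varrho')\,\ud\varrho' .
\]
Then $\varrho F'+2F=K$. The function $F$ is bounded, is constant near $0$,
vanishes beyond $\max\{r,\frac12\}$, and satisfies
$\|F'(\varrho)\|_{L^2(B)}\lesssim1$. By approximation, for almost every $r$, the
second identity in \eqref{ids} applies to $h(\Phi)=F(\varrho)$. It gives
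$|\int\Omega K(\varrho)|\lesssim\ell e$. Since $\int\Omega\vartheta(|x|)=0$, we
also have $|\int\Omega\vartheta(\varrho)|\lesssim\ell e$. Therefore
\[
\Big|\int_{B_r}V\Big|\lesssim\ell e+\int_{||x|-r|\le C\ell}|V| .
\]
For $r<\ell$ the left side is $O(re)$. By Cauchy--Schwarz, the radial function
$V^\flat=(2\pi r)^{-1}\int_{B_r}V$ satisfies $\|V^\flat\|_2\preceq\ve e$. Since
$\av V=\operatorname{div}(V^\flat\mathbf e_r)$ and
$\av\chi_r=J^\flat-m_0\Omega^\flat$,
\[
\|\av V\|_{H^{-1}}+\|\nabla\av\chi\|_2\preceq\ve e .
\]

\noindent\textbf{Step 2.} \emph{The function $\chi$.}
The induction equation reads $a\chi_\theta=\nu J-\{\phi,\chi\}$. Hence
$\|\widetilde\chi\|_2\le\|\chi_\theta\|_2\lesssim\nu e+\ell\|\nabla\chi\|_2$. For
nested disks $D'\subset D$, Caccioppoli's inequality and Step~1 give
\[
\|\nabla\chi\|_{L^2(D')}\le\ve^\sigma\|\nabla\chi\|_{L^2(D)}+C_M\ve^{1-C\sigma}e .
\]
After finitely many iterations,
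\[
\|\nabla\chi\|_2\preceq\ve e,\qquad\|\chi_\theta\|_2\preceq\nu e,\qquad
\|\nabla^2\chi\|_2\preceq e .
\]
Let $\zeta$ be a radial cutoff vanishing near $0$. Then
\[
\||\partial_\theta|^{1/2}\nabla(\zeta\widetilde\chi)\|_2^2
\le\|\zeta\chi_\theta\|_2\|\Delta(\zeta\widetilde\chi)\|_2\preceq\nu e^2,
\]
where the gradient is taken in polar components. On $\mathbb T$ one has
$\|F\|_\infty\lesssim|\log\nu|^{1/2}\|F\|_{H^{1/2}}+\ve\|F\|_{H^1}$. It follows that
\begin{equation}\label{aniso}
\|\nabla\chi\|_{L^2_rL^\infty_\theta(r\ge1/4)}\preceq\ve e .
\end{equation}

\noindent\textbf{Step 3.} \emph{A gain in a weak norm.}
The Laplacian of the induction equation is
\begin{equation}\label{current}
\{\Phi,J\}-\{\Pi,\Omega\}+2\{\partial_i\phi,\partial_i\chi\}=\nu\Delta J,
\end{equation}
with summation over $i$. Adding $m_0$ times this to the vorticity equation gives
\[
\rho_0(a\Omega_\theta+\{\phi,\Omega\})=\nu\Delta(\kappa\Omega+m_0J)
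+\{\chi,J+m_0\Omega\}-2m_0\{\partial_i\phi,\partial_i\chi\}.
\]
Test with functions in $H_0^3$, moving one derivative of each bracket onto the
test function. By Step~2, $\|\Omega_\theta\|_{H^{-3}}\preceq(\ve+\nu/|\rho_0|)e$.
Together with (B3), Step~1 and $J=\Delta\chi+m_0\Omega$, this yields
$\|V\|_{H^{-3}}\preceq\ve^{1/2}e$.

\smallskip
\noindent\textbf{Step 4.} \emph{Enstrophy.}
Let $h=h(\Phi)$ be a cutoff between two nested disks, and let
$X=\|h^2V\|_{H^1}$. Multiply the vorticity equation by $h^4\Omega$ and
\eqref{current} by $h^4J$. Transport by $\Phi$ drops out, and
$\int h^4\{\Pi,\Omega J\}=\nu\int(h^4)'\Omega J^2$. Thus
\[
X^2\preceq e^2+\int h^3|V|^3+\nu^{-1}\big\|h^2|\nabla^2\phi||\nabla\chi|\big\|_2(X+e).
\]
The cubic term is at most $\|h^2V\|_6^{3/2}\|V\|_2^{3/2}\lesssim(Xe)^{3/2}$.
Elliptic regularity gives $\|h^2\nabla^2\phi\|_{H^1}\preceq X+\ve$, so
$\sup_{r\ge1/4}\|h^2\nabla^2\phi\|_{L^2_\theta}\preceq\ve+(\ve X)^{1/2}$. We use
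this with \eqref{aniso} for $r\ge\frac14$, and (B1) for $r\le\frac14$. The result is
\[
X^2\preceq e^2+(Xe)^{3/2}+e\big(1+(X/\ve)^{1/2}\big)(X+e).
\]
Since $e\preceq\ve$, it follows that $X\preceq e$.

\smallskip
\noindent\textbf{Step 5.} \emph{Iteration.}
Interpolation between $H^{-3}$ and $H^1$ gives $\|V\|_2\preceq\ve^{1/8}e$ on the
reduced disk. Fix $\sigma$ so small that the loss $\ve^{-C\sigma}$ here is at most
$\ve^{-1/16}$. Repeating the argument $16M$ times gives
$\|(V,\nabla\chi)\|_2\le C_M\ve^M$ on $B_{1-y_0/4}$. As $M$ is arbitrary,
interpolation with \eqref{crude} proves the first claim.

By (B2) and \eqref{weights}, the streamline $\psi=-y_0/3$ is a graph bounded in
$C^9$, and $\|\phi\|_{C^9}=a\|\xi\|_{C^9}\lesssim\lambda$ along it. Schauder
estimates for $\Delta\phi=\Omega$ in the enclosed domain give the other claims.
\end{proof}

\subsection{The layer equations and their averages}
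From now on we use the coordinates $(\theta,\psi)$. We write $F=O(\varpi)$ if
$\|F(Y)\|_{H^j}\lesssim\varpi(Y)$ on $[0,Y_0]$, and $F=O_i(\varpi)$ if
$[F]_i\lesssim\varpi$. The computations below lose at most four of the ten
derivatives in (B2), so $j\ge6$ unless $L^2$ is specified. The symbol $\int^\psi$
denotes integration from $-y_0$. The values of $\Omega,J,\mu,\Pi_\theta$ and their
derivatives at $\psi=-y_0$ are $O(\ve^M)$ for all $M$, and we discard them.

Remainders in second-order equations are collected in the classes
\[
\Rm(\varpi)=\big\{\partial_YF_1+F_0:\ F_1=O_2(\varpi b/T),\ F_1(Y_0)=0,\
F_0=O_1(\varpi b/T^2)\big\}.
\]
Thus $\varpi$ is the size relative to the diffusion terms
$\nu\Omega_\psi,\nu J_\psi\in\Rm(1)$. For example, $O_1(\nu b)\subset\Rm(d^2)$.
We use two rules.
\begin{itemize}
\item If $F=O(\varpi')$ and $F_Y=O_2(\varpi'/T)$, then
$F\,\Rm(\varpi)\subset\Rm(\varpi\varpi')$.
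\item If $T^s\varpi b$ is nonincreasing, two integrations from $Y_0$ map
$\Rm(\varpi)$ into $O(\varpi b)$.
\end{itemize}
We need the relative sizes
\[
\tau_0=\ve^{-2s}\lambda/b,\qquad\tau=b+\ve^{2s},\qquad\tau_1=\tau+1/T .
\]
By \eqref{weights}, $\ve^{-2s}d\lesssim\tau_0\le\ve^{2s}$. To remove the
irrotational part of the flow, set
\begin{gather*}
P=\int^\psi\Omega,\qquad q_*=(a^2+2P)^{1/2},\qquad w_*=q_*-a,\qquad k_*=mq_*-\beta,\\
\cD=\av{\kappa w_{*Y}^2+k_{*Y}^2},\qquad\cQ(Y)=\int_Y^{Y_0}(Y'-Y)\cD(Y')\,\ud Y' .
\end{gather*}

\begin{lemma}\label{sizes}
We have $\xi,v=O(db)$, $v_\psi=O_2(b)$, $\Pi_\theta=O(\lambda)$, and
\begin{gather}
\Omega=r^2qw_\psi+2w+O_2(db),\qquad J=r^2qk_\psi+2k+O_2(db),\label{s1}\\
q_*-q=O(\lambda),\qquad(q_*-q)_\psi=O_2(\lambda/d),\label{s2}\\
\kappa a\av w=\cQ-\kappa\av{w^2}+O(\tau b^2),\qquad\av k=O(\tau b^2),\label{s3}\\
\widetilde\mu=O_2(b/T),\qquad\av\mu=O(b^2),\qquad\mu=O_2(bT^{s-1}).\label{s4}
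\end{gather}
The function $\cQ$ is convex and nonincreasing, with $\cQ\lesssim b^2$ and
$|\cQ'|\lesssim b^2/T$.
\end{lemma}
\begin{proof}
The bounds on $\xi$ and $v$ follow from $\xi_\psi=1/q-1/a$ and $\xi|_{\psi=0}=0$.
Also $\Pi_\theta=\int^\psi\mu_\theta=O(\lambda)$. By \eqref{curls}, $J=O_2(b/d)$.
Then \eqref{mises} gives $\Pi_\theta=O_2(\nu b/d)$, and \eqref{s1} follows.
Interpolating between $\Pi_\theta$ and $\Pi_{\theta\psi\psi}=O_2(b/d)$ on
intervals of length comparable to $d$ gives $\mu_\theta=O_2(b/T)$. The function
$(q_*^2-q^2)/2$ has derivative $\Omega-qw_\psi=O_2(b)$, and it is $O(\lambda)$ at
$\psi=-y_0$ by Proposition~\ref{interior}. This proves \eqref{s2} and the bounds
on $\cQ$.

The two components of the viscous flux satisfy
\begin{equation}\label{flux}
\nu(\bA\nabla\Omega)^\psi=r^2qP_{YY}+\Rm(d^2b),\qquad
\int^\psi(\bA\nabla\Omega)^\theta=O_2(b).
\end{equation}
For the second bound, integrate $r_\theta\Omega_\psi/r$ by parts. Averaging
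\eqref{mises} gives $\av{J^2/q}=\kappa\av{(\bA\nabla\Omega)^\psi}$. Insert
$r^2q=a\bar r^2+w_*+O(\lambda)$ and divide by $a\bar r^2$. We obtain
\[
\kappa\av P_{YY}+\kappa\av{w_*w_{*YY}}=\av{k_{*Y}^2}+\Rm(\tau b).
\]
Since $P=aw_*+w_*^2/2$, two integrations give
$\kappa\av{aw_*+w_*^2}=\cQ+O(\tau b^2)$. By Stokes' theorem and \eqref{ids},
\[
\av{r^2w+r_\theta v}=\int^\psi\av{\Omega/q},\qquad
\av{r^2k+r_\theta(mv-\Pi_\theta/r)}=0 .
\]
Here $\Omega/q=w_{*\psi}+O_2(\lambda b/d)$ and $r^2=\bar r^2+2\xi$. This proves
\eqref{s3}. Finally, $a\mu=k-m_0w-\mu w$ gives $\av\mu=O(b^2)$.
\end{proof}

\begin{lemma}\label{eqs}
Let $\Sigma=\kappa\Omega-mJ$ and $p=-2\int^\psi nq$. Then
$p_\theta=O_2(\nu\ve^{-2s}b/d)$ and
\begin{equation}\label{mom}
\frac{\rho_0P_\theta}{u}-2(nu)_\theta+\frac{p_\theta}{u}
=\nu\Big(r\Sigma_\psi-\frac{2mJ}{u}\Big)+\Rm(d^2\ve^{-2s}).
\end{equation}
Consequently
\begin{gather}
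(\rho q_*)_\theta=\tfrac12\big((\kappa-m^2)q_*^2\big)_{YY}+\Rm(\tau_0),\qquad
m_\theta=k_{*YY}+\Rm(\tau_0),\label{pr}\\
\av\rho w_{*\theta}=a(\kappa w_*+m_0k_*)_{YY}+\Rm(\tau),\label{slow}\\
\av{\kappa w_*^2+k_*^2}=2\cQ+O(\tau b^2).\label{rel}
\end{gather}
With $c_*=2m_0^2(\kappa-m_0^2)/(\kappa a^2(\kappa+m_0^2))$, we also have
\begin{equation}\label{meanfield}
\av{\widetilde w_*^{\,2}}=\frac{2\cQ}{\kappa+m_0^2}+O_1(\tau_1b^2),\qquad
\av\rho=\rho_0-c_*\cQ+O_1(\tau_1b^2).
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{curls} gives the exact identity
\[
\Omega-mJ=\rho_0\Omega-(n|\bu|^2)_\psi-(2nw+a\mu^2)
+\frac{2(nv)_\theta}r-\frac{m\Pi_{\theta\theta}}{r^2}.
\]
Note that $2nw+a\mu^2=2nq-2\beta\mu$. Hence
$p_\theta=-2\beta\Pi_\theta-\partial_\theta\int^\psi(2nw+a\mu^2)$, and \eqref{s4}
gives the bound on $p_\theta$. By Lemma~\ref{sizes}, the term $nv^2$ and the
integrals $\int^\psi$ of the last two terms above are $O_2(\nu\ve^{-2s}b)$.
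Integrating \eqref{mises} and using \eqref{flux}, we find
\[
\rho_0P_\theta-(nu^2)_\theta+p_\theta+\Pi_\theta(J+2\beta)
=\kappa\nu ru\,\Omega_\psi+\Rm(d^2\ve^{-2s}).
\]
Divide by $u$, and let $g=mu$. We have
$-(nu^2)_\theta/u=-2(nu)_\theta+g\Pi_{\theta\psi}$. Since
$J+2\beta=ug_\psi+g/r+O_2(db)$, we also have, up to $O_1(\nu b^2)$,
\[
g\Pi_{\theta\psi}+\frac{\Pi_\theta(J+2\beta)}u=(g\Pi_\theta)_\psi+\frac{m\Pi_\theta}r
=\nu r(mJ)_\psi+\frac{2\nu mJ}u .
\]
This proves \eqref{mom}.

The second equation in \eqref{pr} follows from $m_\theta=\nu(J/q)_\psi$,
\eqref{s1} and \eqref{s2}. In particular $n_\theta$ and $\widetilde\rho$ belong to
$\Rm(1)$. For the first equation, multiply \eqref{mom} by $u/q_*=1+O(\lambda/b)$.
We have $\Sigma=\frac12((\kappa-m^2)q_*^2)_\psi+O_2(\lambda/d)$ and
\[
\frac u{q_*}(nu)_\theta-(nq_*)_\theta
=n_\theta\frac{u^2-q_*^2}{q_*}+n\frac{(u^2-q_*^2)_\theta}{2q_*}\in\Rm(\tau_0).
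\]
The last inclusion uses \eqref{s4} and $(u^2-q_*^2)_\theta=O(\lambda)$.

Equation \eqref{slow} follows from \eqref{pr}, because
$(\rho q_*)_\theta=\rho w_{*\theta}-2mq_*m_\theta$ and
$\widetilde\rho\,w_{*\theta}\in\Rm(b)$. Multiply \eqref{slow} by $w_*/a$ and the
equation for $m_\theta$ by $a\mu=k_*-m_0w_*-\mu w_*$. The left sides have zero
mean, so $\av{\kappa w_*w_{*YY}+k_*k_{*YY}}\in\Rm(\tau b)$. This gives \eqref{rel}.

Finally, \eqref{s3} and \eqref{s4} give $k_*=m_0w_*+O_2(\tau_1b)$ and
$\av\rho=\rho_0+2m_0^2\av w/a+O_1(\tau_1b^2)$. Now \eqref{meanfield} follows from
\eqref{rel} and \eqref{s3}.
\end{proof}

\begin{lemma}\label{limit}
Fix $\eta$ and let $\ve\to0$. Along a subsequence, the data converge, and $(q,mq)$
converges locally uniformly in $(\theta,Y)$ to a layer for the limiting data. In
case \textup{(R2)}, the function $z_+=w_*+k_*$ satisfies
\begin{equation}\label{zplus}
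\|\partial_Yz_+\|_{L^2(\mathbb T\times(0,Y_0))}\lesssim\ve^{1-3s},\qquad
\|\widetilde z_+(Y)\|_{L^2}\lesssim\ve^{1-3s}T^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Compactness and the convergence to constants follow from (B2). The equations pass
to the limit by \eqref{s2} and \eqref{pr}. For $\kappa=1$, \eqref{pr} implies
\[
(1-m)\partial_\theta z_+=(q_*\partial_Yz_+)_Y-k_{*Y}\partial_Yz_++\Rm(\tau_0).
\]
In case (R2), $U+G$ is constant, so $\widetilde z_+(0)=O(\lambda)$. Let
$z=z_+-\av{z_+(0)}-\zeta(Y)\widetilde z_+(0)$, where $\zeta$ is a fixed cutoff
with $\zeta(0)=1$. Then $z$ solves an equation of the same form, and
$\|z(Y)\|_{L^2}\le T^{1/2}\|z_Y\|_2$. Multiply by $z$ and integrate. The left side
gives $\frac12\int m_\theta z^2$. We integrate this by parts, using
$m_\theta=\partial_YO_2(b/T)$. Since $\tau_0b\le\ve^{1-3s}$, we get
\[
\|z_Y\|_2^2\lesssim b(0)\|z_Y\|_2^2+\ve^{1-3s}\|z_Y\|_2 .
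\]
As $b(0)=\eta^{1-2s}$ is small, \eqref{zplus} follows.
\end{proof}

\subsection{The MHD--Wood law with its curvature correction}
Put $W=\frac12\big((\kappa-m^2)q^2-\kappa a^2+\beta^2\big)$. By \eqref{s3} and
\eqref{rel},
\begin{equation}\label{Wmean}
\av W=\kappa a\av w-\beta\av k+\tfrac12\av{\kappa w^2-k^2}=O(\tau b^2).
\end{equation}

\begin{proposition}\label{woodprop}
We have $|a-a_W|\lesssim\ve^{1-3s}$. Moreover,
\begin{equation}\label{wood1}
\frac\kappa2(a_W^2-a^2)=\ve\int_0^{Y_0}\Big\langle\frac{3rW}q+2rmk\Big\rangle\ud Y
+O(\ve^{1+s}+\ve^s|\rho_0|),
\end{equation}
and the integrand is $O(b^2)$.
\end{proposition}
\begin{proof}
The bound on the integrand follows from \eqref{s3} and \eqref{Wmean}. We have
$p_\theta=-2\int^\psi(nu)_\theta/r+O(\nu\ve^{-2s}b)$. Substituting \eqref{mom} for
$(nu)_\theta$ gives
\[
p_\theta=\nu\Sigma-\rho_0\int^\psi\frac{P_\theta}{ru}+O_2(\nu\ve^{-2s}b).
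\]
Insert this into the mean of \eqref{mom}. Since $r_\psi=1/u$ and
$\Sigma+mJ=\kappa\Omega$,
\begin{equation}\label{torque}
\nu\av{r\Sigma}_\psi-2\kappa\nu\av{\Omega/u}=R_1-R_2+\Rm(d^2\ve^{-2s}),
\end{equation}
where
\[
R_1=\rho_0\Big\langle P_\theta\Big(\frac1u-\frac1{\bar rq_*}\Big)\Big\rangle,\qquad
R_2=\rho_0\Big\langle\frac1u\int^\psi\frac{P_\theta}{ru}\Big\rangle .
\]
We used $\av{P_\theta/q_*}=0$. By \eqref{s1},
\[
r\Sigma=r^3W_\psi+2\kappa rw-2rmk+O_2(db),\qquad\int^\psi\Omega/u=rw+O(\lambda).
\]
As $(r^3)_\psi=3r/q$, one integration of \eqref{torque} gives
\[
\av{r^3W}_\psi=\av{3rW/q+2rmk}+\nu^{-1}\int^\psi(R_1-R_2)+O_2(\ve^{-2s}\lambda).
\]
Integrate over $(-y_0,0)$. The mean $\av{r^3W}$ equals $\kappa(a_W^2-a^2)/2$ at
the wall, and it is $O(b(Y_0)^2)$ at $-y_0$. Both $b(Y_0)^2$ and
$y_0\ve^{-2s}\lambda$ are $O(\ve^{1+s})$. It remains to bound
$R=\nu^{-1}\int_{-y_0}^0\int^\psi(R_1-R_2)$, which we do in two ways.

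The factor $1/u-1/(\bar rq_*)$ is $O(\lambda)$, and its $Y$-derivative is
$O_2(\lambda/T)$. Also,
\[
\int^\psi\frac{P_\theta}{ru}=\partial_\theta\int^\psi\frac P{a\bar r^2}+O(\lambda b),
\]
where the first term on the right is $O(\lambda)$ and has zero mean. Hence
$R_1,R_2=O(|\rho_0|\lambda b)$, and
$|R|\lesssim|\rho_0|y_0\lambda^2/\nu\le\ve^s|\rho_0|$. This proves \eqref{wood1}.

On the other hand, \eqref{mom} and \eqref{s4} give
$\rho_0P_\theta\in\Rm(\ve^{-2s})$. Hence $R_1\in\Rm(\ve^{-2s}\lambda)$ and
$R_2=O_2(\nu\ve^{-2s}b/d)$. So $|R|\lesssim\ve^{-2s}\lambda\le\ve^{1-3s}$, which
proves the first claim.
\end{proof}

\begin{proposition}\label{detune}
In case \textup{(N)}, $|\rho_0|\gtrsim\eta^2$. In cases \textup{(R1)} and
\textup{(R2)}, $|\rho_0|\ge c(\eta)\ve$ with $c(\eta)>0$.
\end{proposition}
\begin{proof}
Since $a^2\rho_0=a^2-\beta^2$, case (N) follows from $|a-a_W|\lesssim\ve^{1-3s}$.

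In case (R1), the same bound gives $|\rho_0|\lesssim\eta^2$. By \eqref{s4},
$W=a(\kappa-m_0^2)w+O_2(\tau_1b)$. In view of \eqref{s3} and \eqref{Wmean}, the
integrand of \eqref{wood1} is therefore
\[
-3a^{-1}(\kappa-m_0^2)\av{w^2}+O_1(\tau_1b^2),\qquad\text{and}\qquad
\int_0^{Y_0}\tau_1b^2\,\ud Y\lesssim\eta^{2-4s}.
\]
We show that the first term dominates. Let $S=\kappa w_*+m_0k_*$ and
$L=\eta^{-1/2}$. Since $|\av\rho|\lesssim\eta^{2-4s}$, equation \eqref{slow} shows
that on $[0,L]$ the function $S$ is affine in $Y$ up to $O(\eta^{2-6s})$. Moreover
$\widetilde S(0)=\eta(\kappa f+\hf)+o(\eta)$. An affine $L^2(\mathbb T)$-valued
function $F$ satisfies $\int_0^L\|F\|^2\ge\frac L4\|F(0)\|^2$. Hence
$\int_0^L\av{S^2}\gtrsim\eta^{3/2}$. As $S=(\kappa+m_0^2)w+O_2(\tau_1b)$, also
$\int\av{w^2}\ud Y\gtrsim\eta^{3/2}$. Now \eqref{wood1} and the sign condition in
(R1) give
\[
\operatorname{sgn}(\kappa-1)\,a^2\rho_0\ge c\,\ve\eta^{3/2}-C\ve^s|\rho_0| .
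\]

In case (R2), consider any limit from Lemma~\ref{limit}. By \eqref{zplus}, $w+k$
is constant in the limit, and so it is zero by (B2). Also $\av k=0$, by the
circulation identity in the proof of Lemma~\ref{sizes}. Thus $\av w=0$,
$W=(a+1)w$ and $m=(a+1)/q-1$. By dominated convergence, the integral in
\eqref{wood1} tends to
\[
(a+1)\int_0^\infty\av{w/q}\,\ud Y=-\frac{a+1}a\int_0^\infty\av{w^2/q}\,\ud Y .
\]
This is negative, because $\widetilde w(0)=\eta f\not\equiv0$. By compactness the
integral is at most $-c(\eta)$ for all small $\ve$, uniformly over (R2). Since
$a_W^2\geq1$, we obtain $a^2\rho_0\ge c(\eta)\ve-C\ve^s|\rho_0|$.
\end{proof}

\subsection{The decay estimate}

\begin{proposition}\label{decay}
With norms taken in $L^2(\mathbb T)$,
\[
\|(w,\mu)(Y)\|+T\,[(w_Y,\mu_Y)]_2\lesssim Z^{-s/8}b\qquad(0\le Y\le Y_0).
\]
\end{proposition}
\begin{proof}
We first prove
\begin{equation}\label{Qdecay}
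\cQ\lesssim Z^{-s/2}b^2 .
\end{equation}
At the wall, $w,k=O(\eta)$ by \eqref{s3}. So \eqref{rel} gives
$\cQ\le\cQ(0)\lesssim\eta^2$. This proves \eqref{Qdecay} for $T\le2/\eta$, where
$b\gtrsim\eta^{1-s}$. For $T\geq1/\eta$ we have $b\sim T^{s-1}$ and
$\tau_1\lesssim T^{-2s}$.

Consider case (R2) with $2/\eta\le T\le\ve^{-3/5}$. Then \eqref{zplus} gives
$\|\widetilde z_+\|\lesssim T^{-s}b$, while
$\widetilde z_+=(1+m_0)\widetilde w_*+O_2(\tau_1b)$. Now \eqref{meanfield} and the
monotonicity of $\cQ$ give \eqref{Qdecay}.

In all remaining cases, fix $Y_1$ with $T_1=1+Y_1\ge2/\eta$. Write $b_1=b(Y_1)$
and $Q_1=\cQ(Y_1)=xb_1^2$, and assume $x>0$. We know that $x\lesssim1$. We have
\[
|\rho_0|+|c_*|Q_1\gtrsim|\rho_0|+Q_1 .
\]
Indeed, $|\rho_0|\gtrsim\eta^2\gtrsim Q_1$ in case (N), and $|c_*|\gtrsim1$ in
case (R1). In case (R2) we have $T_1>\ve^{-3/5}$, so $|\rho_0|\ge b_1^2$ by (B3).
Consequently, for $Q'=Q_1/8$ or for $Q'=Q_1/2$, the affine function $\rho_0-c_*Q$
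has a fixed sign on $Q'\le Q\le2Q'$, and its modulus there is
$\gtrsim|\rho_0|+Q_1$.

Choose $F\in C_c^\infty(1,2)$ with $0\le F\le1$ and $F=1$ on $[\frac54,\frac74]$.
Let $\zeta=F(\cQ/Q')$, which is supported in $(Y_1,Y_0)$. Since $\cQ$ is monotone
and $|\cQ'|\lesssim b_1^2/T_1$ there,
\[
|\{\zeta=1\}|\gtrsim xT_1,\qquad\int\zeta_Y^2\,\ud Y\lesssim(xT_1)^{-1}.
\]
The right side of \eqref{slow} belongs to $\Rm(1)$. Testing with
$\zeta\,\partial_\theta^{-1}\widetilde w_*$ gives
\[
\Big|\int\zeta\av\rho\av{\widetilde w_*^{\,2}}\,\ud Y\Big|
\lesssim b_1^2T_1^{-1}x^{-1/2}.
\]
By \eqref{meanfield}, the left side is at least
\[
c(|\rho_0|+Q_1)Q_1xT_1-C(|\rho_0|+b_1^2)b_1^2T_1^{1-2s}.
\]
Divide by $(|\rho_0|+b_1^2)b_1^2T_1$. As $T_1b_1\sim T_1^s$, we get
$x^3\lesssim T_1^{-2s}x^{-1/2}$. Thus $x\lesssim T_1^{-4s/7}$, and \eqref{Qdecay}
is proved.

The bound on $(w,\mu)$ now follows from \eqref{rel} and \eqref{s2}. For the
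derivatives, use $\int_Y^{Y_0}\cD\le2\cQ(Y/2)/Y$. This suffices for
$Y\ge\eta^{s/4}$. On $[0,1]$, equations \eqref{pr} and \eqref{slow} give
$(w_*,k_*)_Y=O(b)+O_2(\tau b)$. Hence
$\int_0^{\eta^{s/4}}\cD\lesssim\eta^{s/4}b(0)^2$, which completes the proof.
\end{proof}

\subsection{Tangential energy and positivity estimates}
The pairing of an energy estimate with a positivity estimate follows the pattern
of \cite{GN,FGLT,GLZ}. Here the positivity estimate carries the factor $|\rho_0|$,
and it is applied only to a term with the same factor.

\begin{proposition}\label{high}
We have $\|(w,\mu)(Y)\|_{H^N}^2\lesssim T$ and
$\int_0^{Y_0}\|(w_Y,\mu_Y)\|_{H^N}^2\ud Y\lesssim1$.
\end{proposition}
\begin{proof}
We work on $\mathbb T\times(-\frac18,0)$ with the measure $\ud\theta\,\ud\psi$. We
write $\partial=\partial_\theta$ and $\delta=\eta^{1/2}$. Let
\[
\bX=(A,\nabla A,\nabla\Pi),\qquad\bz=(\xi,\nabla\xi,\nabla\chi),\qquad
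\bz'=(\bz,\nabla\bz),
\]
so that $\bX_0=\bX-\bz$ depends only on $\psi$. Define
\[
\bE=\ve^{-1}+\int\|\nabla\bz\|_{H^N(\mathbb T)}^2\,\ud\psi .
\]
It suffices to prove $\bE\lesssim\ve^{-1}$; the proposition then follows from
Step~1. By Lemma~\ref{sizes} and Proposition~\ref{interior}, on the whole strip,
\begin{equation}\label{low}
\|\bz\|_{W^{1,\infty}_\theta}\lesssim b\le\delta T^{-1/10},\qquad
\int d\,\|\bz'\|_{L^\infty_\theta}^2\ud\psi\lesssim\delta^2,\qquad
\int dT^{-1/10}\|\mu\|_{L^\infty_\theta}\ud\psi\lesssim\nu .
\end{equation}
Let $\zeta(\psi)$ be a cutoff which equals $1$ on $[-\frac1{16},0]$ and vanishes
near $-\frac18$. For $\psi\le-\frac1{16}$, all derivatives of $\bz$ are
$O(\lambda)$. Quadratic terms supported there are $O(\lambda^2)=O(\ve)$.

\smallskip
\noindent\textbf{Step 1.} \emph{Traces and products.}
We claim that
\begin{equation}\label{trace}
\|\bz(\psi)\|_{H^N}^2\lesssim d\,\bE,\qquad\|\Pi_\theta|_{\psi=0}\|_{L^2}\lesssim\ve .
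\end{equation}
Consider a product of factors $\partial^j\bz$ and $\partial^j\bz'$, each with
$j\le N$, and with a bounded coefficient. On $\mathbb T$ we have the
Gagliardo--Nirenberg inequality
$\|\partial^jF\|_{L^{2N/j}}\lesssim\|F\|_\infty^{1-j/N}\|F\|_{H^N}^{j/N}$. With
H\"older's inequality, \eqref{low} and \eqref{trace}, it gives three bounds.
\begin{itemize}
\item[(a)] With one factor $\bz'$ and at most $N$ derivatives in all, the $L^2$
norm is $O(\bE^{1/2})$. It is $O(\delta\bE^{1/2})$ if a factor $\bz$ is present.
\item[(b)] With two factors $\bz'$ and at most $N$ derivatives in all, the
integral of $d^{1/2}$ times the $L^2(\mathbb T)$ norm is $O(\delta\bE^{1/2})$.
\item[(c)] With two factors $\bz'$, at least one factor $\bz$, and at most $2N$
derivatives in all, the $L^1$ norm is $O(\delta\bE)$.
\end{itemize}
For instance, the $\theta$-integral in (c) is bounded by a constant times
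\[
\|\bz\|_\infty\|\bz'\|_{H^N}^2+\|\bz'\|_\infty\|\bz'\|_{H^N}\|\bz\|_{H^N}
+\|\bz'\|_\infty^2\|\bz\|_{H^N}^2 .
\]

All components of $\bz$ except $\chi_\theta=\Pi_\theta$ have smooth prescribed
values at the wall, so \eqref{trace} holds for them. By \eqref{curls}, $\Omega$
and $J$ are linear in $\bz'$, with coefficients that do not involve $\Pi_\theta$.
Thus (a) already applies to $\Pi_\theta=\nu J/q$, and gives
$\|\Pi_\theta\|_{L^2H^N}\lesssim\nu\bE^{1/2}$. Agmon's inequality then gives
$\|\Pi_\theta(\psi)\|_{H^N}^2\lesssim\nu\bE$. Finally,
$\|\Pi_\theta\|_2\lesssim\ve^{3/2}$ and $\|\Pi_{\theta\psi\psi}\|_2\lesssim\ve^{-1/2}$.
Interpolation with exponents $\frac34,\frac14$ gives the second bound in
\eqref{trace}.

\smallskip
\noindent\textbf{Step 2.} \emph{Dissipation.}
Let $\Delta_0=a^2\bar r^2\partial_\psi^2+2a\partial_\psi+\bar r^{-2}\partial^2$,
the Laplacian in the polar coordinates $(\bar r,\theta)$. By \eqref{curls} and
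(a), up to $O(\delta\bE^{1/2})$ in $L^2$,
\begin{equation}\label{lin}
\partial^N\Omega=-a\Delta_0\partial^N\xi,\qquad
\partial^N(J/q)=a^{-1}\Delta_0\partial^N(\chi-\beta\xi).
\end{equation}
Put $\xi_0=\psi\,\zeta(\psi/\ve)(1/U-1/a)$ and $\Xi=\partial^N(\zeta\xi-\xi_0)$.
Then $\Xi$ and $\nabla\Xi$ vanish at both ends of the strip, and
$\|\nabla\Xi(\psi)\|_{L^2}^2\lesssim d\,\bE$. For all $j$ we have
$\|\partial^j\xi_0\|_2\lesssim\ve^{3/2}$ and
$\|\nabla^2\partial^j\xi_0\|_2\lesssim\ve^{-1/2}$.

Apply $\partial^N$ to \eqref{mises}. Test the first equation with $-\Xi$ and the
second with $\zeta\partial^N(J/q)$. By (a), (b) and \eqref{lin},
\begin{align*}
\int\Xi\,\partial^N\operatorname{div}(\bA\nabla\Omega)
&=\int\partial^N(\Omega\bA):\nabla^2\Xi+\int\partial^N(\Omega\omega/q)\,\Xi_\psi\\
&=-\|\Delta_0\Xi\|_2^2+O\big(\delta\bE+(\bE/\ve)^{1/2}\big).
\end{align*}
Similarly $\int\partial^N(\Pi_\theta J)\Xi_\psi=O(\nu\delta\bE)$. The term
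$\int\partial^N(\Omega-mJ)\partial^{N+1}\xi_0$ is $O(\ve)$, as one sees by moving
all derivatives onto $\xi_0$. Hence
\[
\nu\kappa\|\Delta_0\Xi\|_2^2+\nu\int\zeta|\partial^N(J/q)|^2
=I+O\big(\nu\delta\bE+\nu(\bE/\ve)^{1/2}\big),
\]
where
\[
I=\int\zeta\big[\partial^N(\Omega-mJ)\,\partial^{N+1}A
+\partial^N(J/q)\,\partial^{N+1}\Pi\big].
\]
Apply the $H^2$ estimate for $\Delta_0$ to $\Xi$ and to
$\zeta\partial^N(\chi-\beta\xi)$. The latter has smooth bounded Neumann data at
the wall. By \eqref{lin} and Young's inequality,
\begin{equation}\label{diss}
\nu\bE\lesssim|I|+\ve .
\end{equation}

\noindent\textbf{Step 3.} \emph{The ideal terms.}
Consider the Lagrangian density
$\Lambda=(|\bu|^2-|\bB|^2)/(2q)+2\beta Am-2aA$. Explicitly,
\[
\Lambda(\bX)=(1-m^2)\Lambda_0+\frac{\Pi_\theta(2mA_\theta-A_\psi\Pi_\theta)}{4A}
+2\beta Am-2aA,\qquad\Lambda_0=\frac{4A^2+A_\theta^2}{4AA_\psi}.
\]
A variation $(\dot A,\dot\Pi)$ at fixed $(\theta,\psi)$ changes $\Phi$ and $\Pi$
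at a fixed point of the disk by $-q\dot A$ and $\dot\Pi-mq\dot A$. The variational
derivatives of $\int\Lambda$ in $A$ and $\Pi$ are therefore $\Omega-mJ$ and $J/q$.
At the wall, $A_\theta=0$ and $\Lambda_m=\beta-G$. Integration by parts and
\eqref{trace} give
\[
I=\int\zeta\,\partial^N\big(D\Lambda(\bX)\big)\cdot\partial^{N+1}\bX+O(\ve).
\]
Expand by the chain rule. Since $D^2\Lambda$ is symmetric, the top term has the
same $\theta$-integral as
$-\frac12D^3\Lambda[\partial\bz,\partial^N\bz,\partial^N\bz]$. In the other terms
we move one derivative off $\partial^{N+1}\bX$. We are left with a linear
combination of integrals
\[
\int\zeta\,D^l\Lambda(\bX)[\partial^{j_1}\bz,\dots,\partial^{j_l}\bz],\qquad
l\ge3,\quad1\le j_i\le N,\quad\sum j_i=2N+1 .
\]
In components, these are of three kinds.

First, a term may contain $\partial^j\Pi_\theta$ with $j\ge0$. Replace this factor
by $\nu\partial^j(J/q)$, and regard one other factor $\partial^{j_i}\bz$ as
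$\partial^{j_i-1}\bz'$. By (c), the term is $O(\nu\delta\bE)$.

Second, a term may be free of $\Pi_\theta$ and contain $\partial^jm$ with $j\ge1$.
Write $\partial^jm=\partial_\psi\partial^{j-1}\Pi_\theta$ and integrate by parts
in $\psi$. The boundary term pairs $\Pi_\theta$ with a smooth function of the
data, so it is $O(\ve)$ by \eqref{trace}. The bulk term is $O(\nu\delta\bE)$, again
by $\Pi_\theta=\nu J/q$ and (c).

The remaining terms have the coefficient $1-m^2=\rho_0+O(|\mu|)$, and they involve
only derivatives of $(\xi,\nabla\xi)$. Apply the Gagliardo--Nirenberg inequality
to $\partial(\xi,\nabla\xi)$, with $N-1$ in place of $N$. The $\theta$-integral is
then at most $C(|\rho_0|+\|\mu\|_\infty)\,b\,\|\nabla\partial^N\xi\|_{L^2}^2$.
With $\varpi=T^{-1/10}$, \eqref{low} and \eqref{trace} now give
\begin{equation}\label{ideal}
|I|\lesssim\ve+\delta\nu\bE+\delta|\rho_0|\mathbb P,\qquad
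\mathbb P=\int\varpi|\nabla\partial^N\xi|^2 .
\end{equation}

\noindent\textbf{Step 4.} \emph{Positivity.}
Apply $\partial^{N-1}$ to the first equation in \eqref{mises} and test with
$\varpi\Xi$. By Hardy's inequality, $\|\nabla^2(\varpi\Xi)\|_2^2\lesssim\bE$. As
in Step~2,
\[
\int\partial^N(\Lambda_A)\,\varpi\Xi
+\int\partial^N(\Lambda_{\nabla A})\cdot\nabla(\varpi\Xi)=O(\nu\bE).
\]
Terms containing $\Pi_\theta$ or a derivative of $m$ are treated as in Step~3.
There are no boundary terms now, and (a), (b) bound them by $C\nu\bE$. In the
other terms we replace $1-m^2$ by $\rho_0$. By \eqref{low} and \eqref{trace}, this
also costs $O(\nu\bE)$. Thus
\[
|\rho_0|\,\Big|\int\partial^N(\Lambda_{0,A})\,\varpi\Xi
+\int\partial^N(\Lambda_{0,\nabla A})\cdot\nabla(\varpi\Xi)\Big|\lesssim\nu\bE .
\]
In $L^2(\mathbb T)$ we have $\partial^N(\Lambda_{0,A})=O(\|\nabla\partial^N\xi\|)$ and
\[
\partial^N(\Lambda_{0,\nabla A})
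=\operatorname{diag}(a\bar r^{-2},a^3\bar r^2)\nabla\partial^N\xi
+O\big(\|\partial^N\xi\|+\delta\|\nabla\partial^N\xi\|\big).
\]
Both diagonal entries lie in $[0.6,1.5]$. The weight $\varpi$ decreases away from
the wall, and $|\varpi_\psi|\le\varpi/(10|\psi|)$. Hardy's inequality therefore
gives $\int|\varpi_\psi\Xi\,\Xi_\psi|\le\frac15\int\varpi\Xi_\psi^2$. Moreover,
$\|\nabla(\Xi-\partial^N\xi)\|_2^2\lesssim\ve$. Since $|\xi|\lesssim\lambda$,
interpolation in $\theta$ gives
$\int\varpi|\partial^N\xi|^2\le c\,\mathbb P+C_c\ve$ for any $c>0$. So the
expression inside the absolute value is at least $\frac1{10}\mathbb P-C\ve$, and
$|\rho_0|\mathbb P\lesssim\nu\bE$.

Combining this with \eqref{diss} and \eqref{ideal} gives
$\nu\bE\lesssim\ve+\delta\nu\bE$. For small $\eta$, it follows that
$\bE\lesssim\ve^{-1}$.
\end{proof}

\section{Solvability}

\begin{lemma}\label{improve}
For admissible data, a solution in the bootstrap class satisfies
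\textup{(B1)--(B3)} with strict inequalities.
\end{lemma}
\begin{proof}
Proposition~\ref{interior} improves (B1), and Proposition~\ref{detune} improves
(B3). For (B2), interpolate in $\theta$ between Propositions~\ref{decay} and
\ref{high}. Since $T^{1/2}/b\le Z^{3/2}$, the left side of (B2) is at most
\[
C(Z^{-s/8}b)^{1-10/N}(T^{1/2})^{10/N}\le CZ^{-s/30}b\le C\eta^{s/30}b .\qedhere
\]
\end{proof}

We use the Leray--Schauder continuation theorem \cite{LS} in the following form.
Let $\mathcal X$ be a Banach space and let
$\mathcal K:[0,1]\times\mathcal X\to\mathcal X$ be completely continuous. Suppose
that $\mathcal K(0,\cdot)$ has exactly one fixed point, and that its index is
nonzero. Then the connected component of the fixed-point set through this point is
unbounded or meets $\{1\}\times\mathcal X$.

\begin{proposition}\label{exist}
Suppose that a continuous path of admissible data starts at constant data. Then
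\eqref{pot} has a solution in the bootstrap class at the end of the path.
\end{proposition}
\begin{proof}
Let $\mathcal X=H^{20}(B_1)^2$. Define $\mathcal K(\Phi,\Pi)=(\Phi',\Pi')$ by
\begin{align*}
\kappa\nu\Delta^2\Phi'&=\{\Phi,\Delta\Phi\}-\{\Pi,\Delta\Pi\},\\
\nu\Delta\Pi'&=\{\Phi,\Pi\}-\frac1\pi\int_{B_1}\{\Phi,\Pi\}+2\nu\av G,
\end{align*}
with the boundary conditions of \eqref{pot} and $\int\Pi'=0$. This map gains a
derivative, so it is completely continuous. Its fixed points are the normalized
solutions of \eqref{pot}, and they are smooth.

For constant data the fixed point is unique, by Lemma~\ref{exact}. Scaling the
constants to zero does not change its index. For zero data $\mathcal K$ is
quadratic, so the index is $1$.

The initial rigid rotation lies in the bootstrap class. Let $\mathcal C$ be the
component through it. The points of $\mathcal C$ in the class form a closed set,
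because (B1) and (B2) keep $\Phi_r/r$ close to $1$ for $r\ge\frac12$. They form an
open set by Lemma~\ref{improve}. So all of $\mathcal C$ lies in the class. It is
bounded by \eqref{crude}, and therefore it reaches the end of the path.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of \textup{(i)}]
If $f=\hf=0$, take the rigid rotation. Otherwise we construct an admissible path.
Any data of type (N) are joined to constant data by letting $t$ decrease to $0$
and choosing $\alpha'$ so that $a_W$ stays fixed. If $\beta\ne1$ or
$\kappa\av{f^2}\ne\av{\hf^{\,2}}$, the given data are of type (N) for a suitable
$c_0$.

Suppose that $\beta=1$ and $\kappa\av{f^2}=\av{\hf^{\,2}}\neq0$. Then
$a_W=\alpha'$. If $\kappa\ne1$, then $\kappa f+\hf\not\equiv0$, since otherwise
$\kappa^2=\kappa$. We move $\alpha'^2$ from $1+\operatorname{sgn}(\kappa-1)\eta^2$
to $1$. This path lies in (R1), and it starts at data of type (N) with $c_0=1$. If
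$\kappa=1$, then $\hf=-f$, because the data are not exceptional. We move
$\alpha'^2$ from $1+\eta^2$ to $1$, within (R2).

In each case Proposition~\ref{exist} gives a solution in the bootstrap class. Put
$a^\ve=a$. Proposition~\ref{interior} gives \eqref{main2}, and
Proposition~\ref{woodprop} gives $|a-a_W|\lesssim\ve^{1-3s}\le\ve^\gamma$. In the
strip $Y\le Y_0$ we have $Y\sim(1-r)/\ve$, and the two fields differ from
$(ar\,\mathbf e_\theta,\beta r\,\mathbf e_\theta)$ by $O(b)$. Elsewhere they
differ by $O(\lambda)$. This proves \eqref{main1}.

The radial components are $O(\lambda)$, and $(1-r)/\ve=\int_0^Yu^{-1}\ud Y'$.
Hence Lemma~\ref{limit} gives the convergence \eqref{main3} on every set where
$(1-r)/\ve$ is bounded. The bound on the layer follows from (B2). Together with
\eqref{main1}, it controls the rest of the disk.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Here $\kappa=\alpha=\beta=1$ and $f+\hf\not\equiv0$. Suppose that $(u,g)$ is a
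layer with $|u-1|+|g-1|\le\delta_0$. The function $W=(u^2-g^2)/2$ satisfies
\[
W_{YY}-2W_\theta=2\big((u^{-1}-1)W\big)_\theta .
\]
Its mean is affine and bounded, and it vanishes at $Y=0$ by \eqref{exc}. So
$\av W=0$. For the Fourier modes $l\ne0$, the Dirichlet Green function gives
\[
|W_l(Y)|\le|W_l(0)|e^{-Y}
+C\int_0^\infty|l|^{1/2}e^{-|l|^{1/2}|Y-Y'|}\,\big|\big((u^{-1}-1)W\big)_l\big|\,\ud Y' .
\]
Let $\varpi=\min\{e^{Y/2},e^{L-Y/2}\}$ with $L>0$. Young's inequality and
Plancherel's theorem give $\|\varpi W\|_2\le C\eta+C\delta_0\|\varpi W\|_2$. Take
$\delta_0$ small and let $L\to\infty$. Then $\|e^{Y/2}W\|_2\lesssim\eta$.

Next, \eqref{layer} and $g-u=-2W/(u+g)$ give
\[
\Big(g+\frac W2\Big)_{YY}
=\partial_\theta\Big[\frac Wu\Big(1-\frac2{u+g}\Big)\Big].
\]
The bracket is $O(\delta_0|W|)$, and the nonzero modes of $g+W/2$ tend to zero as
$Y\to\infty$. Two integrations give $|(g+W/2)_l(0)|\lesssim|l|\delta_0\eta$ for
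$l\ne0$. At the wall, however,
\[
g+W/2=1+\tfrac12\eta(f+\hf)+O(\eta^2).
\]
Choose $l$ with $(f+\hf)_l\ne0$. For small $\delta_0$ and $\eta<\delta_0$ this is
a contradiction. The layer in (i) would be within $C\eta^\gamma$ of $(1,1)$, so
(i) fails.
\end{proof}

\appendix
\section{Two explicit families}\label{app}

Both constructions are elementary. We record them to show the limits of the
selection principle.

\begin{proposition}
\textup{(a)} If $\alpha=0$ and $f=0$, the solution of \eqref{mhd} is unique and
independent of $\ve$. Its magnetic field is not axisymmetric unless $\hf=0$.

\textup{(b)} Let $\kappa=1$. There are nonconstant functions $U$ of mean $1$,
arbitrarily close to $1$ in $C^\infty$, and exact solutions with
$\bu^\ve=U\mathbf e_\theta$ and $\bB^\ve\cdot\mathbf e_\theta=U+O(\ve^2)$ on the
wall, whose limit has nonconstant vorticity and current.
\end{proposition}
\begin{proof}
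(a) By \eqref{energy0}, $\omega=J=0$. So $\bu=0$, and $\Pi$ solves
$\Delta\Pi=2\beta$ with $\Pi_r=\beta+\eta\hf$ on the wall. This pair does solve
\eqref{pot}.

(b) For a small constant vector $\mathbf c\ne0$, solve
$\Delta\Phi-\mathbf c\cdot\nabla\Phi=2$ with $\Phi=0$ on $\partial B_1$. Put
$\bu=\nabla^\perp\Phi$ and $\bB=\bu-\ve^2\mathbf c$. Then
\[
\bu\cdot\nabla\bu-\bB\cdot\nabla\bB=\bu\cdot\nabla\bB-\bB\cdot\nabla\bu
=\ve^2\mathbf c\cdot\nabla\bu=\ve^2\Delta\bu=\ve^2\Delta\bB,
\]
so the equations hold with constant pressure. The trace
$U=\Phi_r=1+\frac14\mathbf c\cdot x+O(|\mathbf c|^2)$ has mean $1$ by the
divergence theorem. The vorticity and the current both equal
$2+\mathbf c\cdot\nabla\Phi$, which is nonconstant and independent of $\ve$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} G.~K. Batchelor, On steady laminar flow with closed streamlines at
large Reynolds number, \emph{J. Fluid Mech.} 1 (1956), 177--190.
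\bibitem{DJL} S.~Ding, Z.~Ji and Z.~Lin, Global-in-$x$ stability of Prandtl layer
expansions for steady magnetohydrodynamics flows over a moving plate,
arXiv:2203.00380.
\bibitem{DIN} T.~D. Drivas, S.~Iyer and T.~T. Nguyen, The Feynman--Lagerstrom
criterion for boundary layers, arXiv:2308.15447.
\bibitem{FGLT} M.~Fei, C.~Gao, Z.~Lin and T.~Tao, Prandtl--Batchelor flows on a
disk, \emph{Comm. Math. Phys.} 397 (2023), 1103--1161.
\bibitem{FGLT2} M.~Fei, C.~Gao, Z.~Lin and T.~Tao, Prandtl--Batchelor flows on an
annulus, arXiv:2111.07114.
\bibitem{GLZ} C.~Gao, Z.~Lin and J.~Zhao, Prandtl--Batchelor and flux-expulsion
selection for steady MHD flows in a disk, arXiv:2608.05994.
\bibitem{GC} H.~P. Greenspan and G.~F. Carrier, The magnetohydrodynamic flow past
a flat plate, \emph{J. Fluid Mech.} 6 (1959), 77--96.
\bibitem{GXX} C.~Gui, C.~Xie and H.~Xu, A selection principle for 2D steady Euler
flows via the vanishing viscosity limit, arXiv:2601.08647.
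\bibitem{GN} Y.~Guo and T.~Nguyen, Prandtl boundary layer expansions of steady
Navier--Stokes flows over a moving plate, \emph{Ann. PDE} 3 (2017).
\bibitem{Ha} H.~Hasimoto, Viscous flow of a perfectly conducting fluid with a
frozen magnetic field, \emph{Phys. Fluids} 2 (1959), 337--338.
\bibitem{JT} Z.~Jia and T.~Tao, Prandtl--Batchelor flow in a periodic channel with
counter-moving walls, arXiv:2611.34443.
\bibitem{Ki} S.-C. Kim, On Prandtl--Batchelor theory of a cylindrical eddy:
existence and uniqueness, \emph{Z. Angew. Math. Phys.} 51 (2000), 674--686.
\bibitem{LS} J.~Leray and J.~Schauder, Topologie et \'equations fonctionnelles,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.
\bibitem{LYZ} C.-J. Liu, T.~Yang and Z.~Zhang, Validity of Prandtl expansions for
steady MHD in the Sobolev framework, \emph{SIAM J. Math. Anal.} 55 (2023),
2377--2410.
\bibitem{PZZ} X.~Pan, C.~Zhao and J.~Zhao, Vanishing viscosity limit of the
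stationary Navier--Stokes equations in an expanding annulus, arXiv:2610.17754.
\bibitem{Pr} L.~Prandtl, \"Uber Fl\"ussigkeitsbewegung bei sehr kleiner Reibung,
\emph{Verh. III. Intern. Math.-Kongr.} (Heidelberg, 1904), 484--491.
\bibitem{We} N.~O. Weiss, The expulsion of magnetic flux by eddies, \emph{Proc.
Roy. Soc. London Ser. A} 293 (1966), 310--328.
\bibitem{Wo} W.~W. Wood, Boundary layers whose streamlines are closed, \emph{J.
Fluid Mech.} 2 (1957), 77--87.
\end{thebibliography}
\end{document}
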